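\documentclass[oneside,leqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[marginratio=1:1]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newenvironment{claimproof}
  {\begin{proof}[Proof of claim]\renewcommand{\qedsymbol}{$\dashv$}}
  {\end{proof}}

\newcommand{\NWD}{\mathrm{NWD}}
\newcommand{\Z}{\mathcal Z_0}
\newcommand{\Exh}{\operatorname{Exh}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\boxhead}[1]{\vspace{6pt}\noindent\fbox{#1}\ }

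\title{Borel Tukey morphisms from P-ideals to the nowhere dense ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We ask which analytic P-ideals lie above the nowhere dense ideal
  $\NWD$ in the Tukey order.  Solecki and Todorcevic proved that no
  density-like ideal does.  We show that the converse holds up to a
  factor of the density zero ideal $\Z$: if $J$ is not density-like,
  then there is a Borel Tukey morphism from $\Z\times J$ to $\NWD$.  We
  then show that the factor cannot be dropped, and that the
  Solecki--Todorcevic height does not decide the matter.  In fact, for
  each $\lambda=\omega^{\omega^\alpha}$ with $1\leq\alpha<\omega_1$
  there are two analytic P-ideals of height $\lambda$, exactly one of
  which is above $\NWD$.  We close with a $G_\delta$ $\sigma$-ideal of
  compact sets which is below no analytic P-ideal at all.
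\end{abstract}

\maketitle

\section{Introduction}

Many of the directed sets met in analysis belong to one of two
families.  The first consists of the analytic P-ideals on $\omega$.
Examples are the summable ideal $\ell_1$, made up of the sets $A$ with
$\sum_{n\in A}1/(n+1)<\infty$, and the ideal $\Z$ of sets of asymptotic
density zero.  The second consists of the $G_\delta$ $\sigma$-ideals of
compact sets.  Here the leading example is $\NWD$, the ideal of compact
nowhere dense subsets of $2^\omega$.  The way in which the two families
are related accounts for part of the asymmetry between measure and
category.  Solecki's survey \cite{survey} is a good guide to the
subject.

Directed sets are compared using the same morphisms as cardinal
invariants.  We follow the conventions of Coskey, M\'atrai and
Stepr\=ans \cite{cms}, applied to the triples $(D,D,\leq)$.

\begin{defn}
  A \emph{morphism} from a directed set $E$ to a directed set $D$ is a
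  pair of maps $f\colon D\to E$ and $g\colon E\to D$ such that
  \[f(d)\leq e\implies d\leq g(e)\;.\]
  We write $D\leq_TE$, and say that $E$ is \emph{above} $D$, if there
  is such a morphism.  We write $D\leq_{BT}E$ if both maps can be taken
  to be Borel.
\end{defn}

Thus $D\leq_TE$ iff some $f\colon D\to E$ sends unbounded sets to
unbounded sets.  The product of two directed sets is their least upper
bound in this order.

By a theorem of Solecki \cite{solecki}, the analytic P-ideals are
exactly the ideals
\[\Exh(\varphi)=\{A\subset\omega:\varphi(A\smallsetminus n)\to0\}\;,\]
where $\varphi$ is a lower semicontinuous submeasure.  When $\varphi$ is
understood, we call $A$ \emph{$\delta$-small} if $\varphi(A)\leq\delta$.
Such submeasures are countably subadditive, and so:
\begin{equation}
  \label{eq:sum}
  \text{if $A_j\in\Exh(\varphi)$ and $\textstyle\sum_j\varphi(A_j)<\infty$,
    then $\textstyle\bigcup_jA_j\in\Exh(\varphi)$.}
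\end{equation}
A product of two analytic P-ideals is again one, with the maximum of
the two submeasures on the disjoint union of the underlying sets.

For a sequence $\bar x=(x_n)$ of finite sets, let
\[\cS_\epsilon(\bar x)=\Big\{b\in[\omega]^{<\omega}:
  \bigcup_{n\in b}x_n\text{ is $\epsilon$-small}\Big\}\;.\]
This is a tree under end-extension.  We write $\rk\cS_\epsilon(\bar x)$
for its rank, which is taken to be $\omega_1$ if there is an infinite
branch.  The next two notions are due to Solecki and Todorcevic; see
\cite{st04} for the first and \cite{survey} for the second, which we
phrase in terms of trees.

\begin{defn}
  Let $I=\Exh(\varphi)$.
  \begin{itemize}
  \item $I$ is \emph{density-like} if for every $\epsilon>0$ there is
    $\delta>0$ such that any sequence of $\delta$-small finite sets has
    an infinite subsequence with $\epsilon$-small union.
  \item The \emph{height} of $I$ is
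    \[\hgt(I)=\min_{\epsilon>0}\;\sup_{\delta>0}\;
      \min\{\rk\cS_\epsilon(\bar x):
      \text{each $x_n$ is finite and $\delta$-small}\}\;.\]
  \end{itemize}
\end{defn}

Clearly $I$ is density-like iff $\hgt(I)=\omega_1$.  This is the case
for $\Z$, while $\hgt(\ell_1)=\omega$.

The ideal $\ell_1$ is above every analytic P-ideal (see \cite{tod,lv}).
It is also above $\NWD$ \cite{fremlin}, a fact which grew out of
Bartoszy\'nski's theorem \cite{bart} that additivity of measure implies
additivity of category.  Isbell \cite{isbell} and Fremlin
\cite{fremlin} left open whether $\Z$ is above $\NWD$ as well.  This was
answered in the negative by M\'atrai \cite{matrai} and by Solecki and
Todorcevic, who proved more.

\begin{thm}[\cite{st11}]
  \label{thm:st}
  If $I$ is density-like, then $\NWD\not\leq_TI$.
\end{thm}

There is room between these two results, since M\'atrai \cite{matrai}
found an analytic P-ideal which is neither density-like nor above
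$\ell_1$.  The height stratifies the ideals in between.  According to
the results announced in \cite{survey}, it is a Tukey invariant, it
equals $\omega$ only for the type of $\ell_1$, and its other countable
values have the form $\omega^{\omega^\alpha}$.  (Our proofs do not use
these facts.)  So the known results cover just the two extreme heights,
and one is led to the following problem; see \cite{st11,survey}.

\begin{question}
  \label{q:main}
  Is the height of an analytic P-ideal $I$ enough to determine whether
  $\NWD\leq_TI$?  In particular, is $\NWD$ below every analytic P-ideal
  which is not density-like, or only below those of height $\omega$?
\end{question}

In this paper we answer Question~\ref{q:main}.  The height is not
enough, and both of the proposed alternatives are false.  What is true
is that an analytic P-ideal $I$ fails to be density-like iff
$\NWD\leq_T\Z\times I$.  This identifies the ideals above $\NWD$ among
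all those above $\Z$.  But at every intermediate height there is an
ideal for which the factor $\Z$ is really needed.
Table~\ref{tab:heights} shows the outcome.

\begin{table}[h]
  \caption{The position of an analytic P-ideal $I$ relative to $\NWD$.
    The middle row is new.\label{tab:heights}}
  \begin{tabular}{ccc}
    $\hgt(I)$ & $\NWD\leq_TI$ & $\NWD\leq_T\Z\times I$\\\hline
    $\omega$ & always & always\\
    $\omega^{\omega^\alpha}$, $1\leq\alpha<\omega_1$
      & both cases occur & always\\
    $\omega_1$ & never & never
  \end{tabular}
\end{table}

Our method resembles two arguments in \cite{cms}.  The Borel morphism
from $\mathfrak b$ to $\mathfrak p$ in Section~3 of that paper is glued
together from columns.  Each column tolerates only a fixed number of
distinct inputs, and compactness does the rest.  Our morphism
has a similar plan.  In their Section~4, a proposed morphism is defeated
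by splitting the input into pieces.  The map behaves predictably on each
piece, while the pieces are large when taken together.  Both of our
negative results have this form.

The remaining sections are arranged as follows.  The second section
constructs the morphism from $\Z\times J$ to $\NWD$.  The third defines
an ideal $D_\lambda$ of each height $\lambda$, and the fourth shows that
it is not above $\NWD$.  In the last section we replace $\NWD$ by
another ideal of compact sets, for which no P-ideal is large enough.

\section{A Borel morphism from $\Z\times J$ to $\NWD$}

Although $\Z$ is not above $\NWD$, any ideal outside the scope of
Theorem~\ref{thm:st} supplies what is missing.

\begin{thm}
  \label{thm:pos}
  If $J=\Exh(\varphi)$ is not density-like, then
  $\NWD\leq_{BT}\Z\times J$.
\end{thm}

\begin{proof}
  The map $f$ will be glued together from pieces $f_k$, for $k\geq1$.
  In the $k$th piece, a set $K\in\NWD$ writes its finite approximations
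  into $\Z$ up to a certain stopping time, and writes the stopping time
  into $J$.  A bound in $\Z$ will limit the number of approximations
  present at any one time.  A bound in $J$ will force the stopping times
  to be sparse.

  We first prepare $J$.  Let $2\epsilon$ witness that $J$ is not
  density-like.  For each $k$, take a sequence of
  $\min(2^{-k},\epsilon)$-small finite sets such that no infinite
  subsequence has $2\epsilon$-small union.  Pass to a subsequence whose
  terms all have the same intersection with $[0,k)$, and delete that
  intersection.  We obtain $2^{-k}$-small finite sets
  $x^k_n\subset[k,\infty)$ such that no infinite subsequence has
  $\epsilon$-small union.  By lower semicontinuity, the tree
  $\cS_k=\cS_\epsilon((x^k_n)_n)$ has no infinite branch.  It is also
  closed under subsets.

  Next we prepare $\Z$.  Let $\Delta_i=[2^i,2^{i+1})$, and recall that
  $A\in\Z$ iff the density of $A$ in $\Delta_i$ tends to $0$.  Choose
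  distinct integers $i(k,n)\geq k\cdot2^{2^n}$.  Then
  $\Delta_{i(k,n)}$ contains stochastically independent sets
  $z^k_{n,\tau}$, indexed by the subsets $\tau$ of $2^n$, each of
  density $2^{-k}$.  Since $(1-1/q)^q<1/2$ for $q\geq 2$, any $2^k$ of
  them cover more than half of $\Delta_{i(k,n)}$.

  For $K\in\NWD$ let $K\res n=\{x\res n:x\in K\}$.  Let $m_K(n)$ be the
  least $m>n$ such that every $w\in2^n$ has an extension in
  $2^m\smallsetminus K\res m$.  The function $m_K$ is nondecreasing, and
  we denote its $q$th iterate by $m_K^q$.  The next claim is the
  classical device behind $\NWD\leq_T\ell_1$; compare
  \cite{bart,fremlin}.

  \begin{claim}
    \label{claim:avoid}
    Suppose that $a\leq b$, and that $\mathcal L$ is a family of at most
    $q$ sets $L\in\NWD$, each with $m_L^q(a)\leq b$.  Then every
    $w\in2^a$ has an extension in $2^b$ which lies in no $L\res b$ with
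    $L\in\mathcal L$.
  \end{claim}

  \begin{claimproof}
    Use induction on $q$, the case of empty $\mathcal L$ being trivial.
    Choose $L\in\mathcal L$ for which $a'=m_L(a)$ is least, and extend
    $w$ to an element of $2^{a'}\smallsetminus L\res a'$.  Each
    remaining $L'$ satisfies $m_{L'}^{q-1}(a')\leq m_{L'}^q(a)\leq b$,
    so the induction hypothesis applies.
  \end{claimproof}

  We now define the stopping times.  Given $k$ and $K$, put $q=2^k$ and
  \[c_0=k\;,\qquad c_{i+1}=m_K^q(c_i)\;.\]
  There is $p$ such that no member of $\cS_k$ meets all of the intervals
  $[c_i,c_{i+1})$, $i<p$.  For otherwise K\"onig's lemma would give a
  branch of $\cS_k$ which picks one point from each interval.  Take the
  least such $p$, which is positive, and let $d_k(K)=c_p$.  Set
  \[f_k(K)=\Big(\bigcup_{n\leq d_k(K)}z^k_{n,K\res n}\;,\;\;
    x^k_{d_k(K)}\Big)\;,\]
  and let $f(K)$ be the coordinatewise union of the $f_k(K)$.  The first
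  coordinate of $f(K)$ is in $\Z$, since for each $k$ it has density
  $2^{-k}$ in finitely many of the $\Delta_{i(k,n)}$ and misses the
  others.  The second is in $J$ by \eqref{eq:sum}.

  Let $(A,B)\in\Z\times J$.  Let $k_0\geq1$ be least such that for all
  $k\geq k_0$, the set $B\smallsetminus k$ is $\epsilon$-small and $A$
  has density at most $1/2$ in every $\Delta_{i(k,n)}$.  Let
  $\cY_k=\{K:f_k(K)\leq(A,B)\}$.

  \begin{claim}
    \label{claim:hole}
    If $k\geq k_0$, then every $w\in2^k$ has an extension $v$ such that
    the cylinder $[v]$ is disjoint from all members of $\cY_k$.
  \end{claim}

  \begin{claimproof}
    Let $H=\{d_k(K):K\in\cY_k\}$.  The union of the $x^k_n$ for $n\in H$
    is contained in $B\smallsetminus k$, so $H$ is finite and belongs to
    $\cS_k$.  Enumerate $\{k\}\cup H$ as $k=h_0<h_1<\cdots<h_r$.

    Let $K\in\cY_k$.  By the choice of $p$, one of its intervals
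    $[c_i,c_{i+1})$, $i<p$, misses $H$.  Let $j$ be least with
    $h_j\geq c_{i+1}$.  Then $j\geq1$ and $h_{j-1}\leq c_i$, so that
    \[m_K^q(h_{j-1})\leq h_j\leq d_k(K)\;.\]
    Assign $K$ to this $j$.

    If $K$ is assigned to $j$, then $z^k_{h_j,K\res h_j}\subset A$.
    Hence the sets assigned to $j$ have fewer than $q$ distinct traces
    $K\res h_j$.  Apply Claim~\ref{claim:avoid} to one representative of
    each trace.  We find that every sequence of length $h_{j-1}$ extends
    to one of length $h_j$ whose cylinder misses all sets assigned to
    $j$.  Doing this for $j=1,\ldots,r$ in turn produces $v$.
  \end{claimproof}

  Let $g(A,B)$ be what remains of $2^\omega$ after removing every
  cylinder which, for some $k\geq k_0$, is disjoint from all members of
  $\cY_k$.  By Claim~\ref{claim:hole} it is in $\NWD$.  If
  $f(K)\leq(A,B)$, then $K$ is in every $\cY_k$, and so
  $K\subset g(A,B)$.  Thus $(f,g)$ is a morphism.

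  The map $f$ is plainly Borel.  As for $g$, note that $f_k$ takes only
  countably many values.  A cylinder $[v]$ misses all members of $\cY_k$
  iff $(A,B)$ bounds none of the values $f_k(K)$ with
  $K\cap[v]\neq\emptyset$.  This is a Borel condition on $(A,B)$, and
  $k_0$ is a Borel function of $(A,B)$.
\end{proof}

\begin{cor}
  \label{cor:char}
  An analytic P-ideal $I$ fails to be density-like iff
  $\NWD\leq_T\Z\times I$.  In particular, if $\Z\leq_TI$, then
  $\NWD\leq_TI$ iff $I$ is not density-like.
\end{cor}

\begin{proof}
  A product of two density-like ideals is density-like, as one sees by
  passing to a subsequence twice.  Now apply Theorems~\ref{thm:st}
  and~\ref{thm:pos}.  For the last statement, $\Z\leq_TI$ implies that
  $\Z\times I$ and $I$ are Tukey equivalent.
\end{proof}

\section{Ideals of prescribed height}

Fix $\lambda=\omega^{\omega^\alpha}$ with $1\leq\alpha<\omega_1$, so that
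$\lambda$ is closed under ordinal multiplication.  Fix also an injection
$\nu\colon\lambda\to\omega$.  Our ideal will be built from relatives of
the Schreier families of Alspach and Argyros \cite{aa}.  The closest
earlier example is M\'atrai's ideal mentioned in the introduction.

Let $\cA$ be a hereditary family of finite subsets of $\omega$.  We say
that $\cA$ is \emph{ranked below $\beta$} if there is
$\rho\colon\cA\to\beta$ such that $\rho(X')<\rho(X)$ whenever $X$ is a
proper initial segment of $X'$.  In this case no infinite set has all of
its finite subsets in $\cA$.

\begin{defn}
  For $k\geq2$ and $\gamma<\lambda$, the family $\cA[k,\gamma]$ consists
  of the sets
  \[C_1\cup\cdots\cup C_k\cup A_1\cup\cdots\cup A_p\qquad(p\geq0)\]
  such that all $k+p$ pieces are in $\cA$, and there are ordinals
  $\gamma>\xi_1>\cdots>\xi_p$ with $A_j\subset[\nu(\xi_l),\infty)$
  whenever $l\leq j$.  We call the $C_l$ the \emph{free} pieces, and
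  $\xi_j$ the \emph{tag} of $A_j$.  Pieces may be empty.
\end{defn}

Evidently $\cA[k,\gamma]$ is hereditary and contains $\cA$.

\begin{lem}
  \label{lem:rank}
  If $\cA$ is ranked below $\beta=\omega^\eta$, then $\cA[k,\gamma]$ is
  ranked below $\beta\cdot(\gamma+1)$.
\end{lem}

\begin{proof}
  Call a presentation of $X$ by pieces and tags \emph{tight} if
  $\nu(\xi_j)\leq\max X$ for all $j$, where $\max\emptyset=-1$.  Any
  presentation can be made tight by discarding the first offending tag
  and all later ones, since their pieces are empty.  Each $X$ has only
  finitely many tight presentations.  The \emph{value} of one is
  $\beta\cdot\xi_p+\sigma$, where $\xi_0=\gamma$ and $\sigma<\beta$ is
  the natural sum of the $\rho$-ranks of the pieces.  Let $\rho'(X)$ be
  the largest value.

  Suppose that $X$ is a proper initial segment of $X'$.  Take a tight
  presentation of $X'$, intersect its pieces with $X$, and make the
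  result tight.  If a tag is discarded, then the coefficient of $\beta$
  goes up.  If not, then each piece is replaced by an initial segment,
  at least one of them proper, so $\sigma$ goes up.  Either way the
  value increases, and so $\rho'(X')<\rho'(X)$.
\end{proof}

Choose infinite powers of $\omega$, denoted $\beta_{k,i}<\lambda$ for
$k\geq2$ and $1\leq i\leq k$, such that
\[\beta_{k,i+1}=\beta_{k,i}^{\,k+3}\;,\qquad
  \beta_{k+1,1}\geq\beta_{k,k}\;,\qquad \sup_k\beta_{k,1}=\lambda\;.\]
Let $\cA_{k,0}=\{\emptyset\}$, let $\cA_{k,1}=[\omega]^{\leq1}$, and for
$1\leq i<k$ let
\[\cA_{k,i+1}=\cA_{k,i}\big[k,\;\beta_{k,i}^{\,k+1}\big]\;.\]
By Lemma~\ref{lem:rank}, $\cA_{k,i}$ is ranked below $\beta_{k,i}$ for
$i\geq1$.

The \emph{level} $L_k(X)$ of $X\subset\omega$ is the least $i<k$ with
$X\in\cA_{k,i}$, or $k$ if there is none.  It is monotone and lower
semicontinuous.  It is also subadditive, because nonempty sets have
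level at least $1$, and
$L_k(X\cup X')\leq\max(L_k(X),L_k(X'))+1$.

For $A\subset[2,\infty)\times\omega$, write $A(k)$ for the $k$th column
of $A$.  We define
\[\varphi(A)=\sup_kL_k(A(k))/k\qquad\text{and}\qquad
  D_\lambda=\Exh(\varphi)\;.\]
Thus $A\in D_\lambda$ iff all columns of $A$ are finite and
$L_k(A(k))/k\to0$.

\begin{prop}
  \label{prop:height}
  Both $D_\lambda$ and $\Z\times D_\lambda$ have height $\lambda$.  In
  particular, neither is density-like.
\end{prop}

\begin{proof}
  The sets $x_n=\{(k,n)\}$ are $1/k$-small, and for them
  $\cS_{1/2}(\bar x)=\cA_{k,\lfloor k/2\rfloor}$ has rank below
  $\lambda$.  Hence $\hgt(D_\lambda)\leq\lambda$.

  For the reverse inequality, let $\epsilon>0$ and $\zeta<\lambda$.
  Choose $\delta<\min(\epsilon,1)/2$ so that $\beta_{k,1}>\zeta$ for all
  $k\geq1/\delta$.  Let $\bar x$ be a sequence of $\delta$-small finite
  sets.  Their columns with $k<1/\delta$ are empty.  Passing to a
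  subsequence cannot raise the rank, so assume that $x_n$ converges
  pointwise to a set $y$, which is then $\delta$-small.

  Given $\zeta>\xi_1>\cdots>\xi_p$, choose $n_1<\cdots<n_p$, with $n_j$
  depending only on $\xi_1,\ldots,\xi_j$, such that for $k,l\leq j$ the
  set $x_{n_j}(k)\smallsetminus y(k)$ lies above $\nu(\xi_l)$.  Consider
  a column $k\geq1/\delta$ of $\bigcup_jx_{n_j}$.  It is covered by the
  free pieces $y(k)$ and $x_{n_j}(k)$ for $j<k$, together with the pieces
  $x_{n_j}(k)\smallsetminus y(k)$ for $j\geq k$, tagged by $\xi_j$.  So
  its level is at most $\lfloor\delta k\rfloor+1\leq2\delta k$, and
  $\{n_1,\ldots,n_p\}\in\cS_\epsilon(\bar x)$.  This maps the tree of
  decreasing sequences below $\zeta$ into $\cS_\epsilon(\bar x)$, whose
  rank is therefore at least $\zeta$.

  Finally, $\hgt(\Z\times I)=\hgt(I)$ for any $I$.  The inequality
  $\leq$ follows by using sequences whose $\Z$-coordinates are empty.
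  For $\geq$, fix $\epsilon$ and let $\delta$ be small enough.  Since
  $\Z$ is density-like, any $\delta$-small sequence in the product has a
  subsequence whose $\Z$-coordinates have $\epsilon$-small union.  On
  this subsequence the tree $\cS_\epsilon$ is just that of the
  $I$-coordinates.
\end{proof}

We remark that the heights come out the same if $\cS_\epsilon(\bar x)$
is measured by its Cantor--Bendixson rank, since any sufficiently large
$n_j$ will do at each step.

\section{No morphism from $D_\lambda$ to $\NWD$}

We now show that Theorem~\ref{thm:pos} fails without the factor $\Z$.

\begin{thm}
  \label{thm:neg}
  We have $\NWD\not\leq_TD_\lambda$.
\end{thm}

Since the map to be defeated is arbitrary, we need a substitute for the
comeager sets used in \cite{cms}.  Fix a nonprincipal ultrafilter $\cU$
on $\omega$; in this section ``almost all'' refers to $\cU$.  A
\emph{node} is a finite subset of $\omega$.  Nodes are ordered by
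end-extension $\sqsubseteq$, and $t\cat n$ means $t\cup\{n\}$ for
$n>\max t$.  A \emph{$\cU$-tree above $t$} is a tree of nodes with root
$t$, in which each node $s$ either is a leaf or has $s\cat n$ as a
successor for almost all $n$.  We say that $\cX\subset[\omega]^\omega$
is \emph{$t$-large} if it contains a branch of every leafless $\cU$-tree
above $t$.  The following is a form of the rank argument of Baumgartner
and Dordal \cite{bd}.

\begin{lem}
  \label{lem:large}
  Suppose that $\cX$ is $t$-large.
  \begin{enumerate}
  \item[(a)] $\cX$ is $t\cat n$-large for almost all $n$.
  \item[(b)] If $\cX=\bigcup_m\cX_m$, then there is a well-founded
    $\cU$-tree above $t$ such that for each leaf $s$, some $\cX_m$ is
    $s$-large.
  \end{enumerate}
\end{lem}

\begin{proof}
  If (a) failed, then for almost all $n$ there would be a leafless
  $\cU$-tree above $t\cat n$ with no branch in $\cX$.  Joining these
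  trees at $t$ gives a contradiction.

  For (b), call $s$ \emph{good} if there is such a tree above $s$.  A
  node is good if some $\cX_m$ is large there, or if almost all of its
  successors are good.  So if $t$ is not good, there is a leafless
  $\cU$-tree $T$ above $t$ with no good nodes.  For $s\in T$, choose a
  leafless $\cU$-tree $T_s$ above $s$ with no branch in
  $\cX_{|s|-|t|}$.  Keep those $u\in T$ which belong to $T_s$ whenever
  $t\sqsubseteq s\sqsubseteq u$.  The successors of a given node are
  subject to only finitely many conditions, so the result is a leafless
  $\cU$-tree.  It has no branch in $\cX$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
  Identify $2^\omega$ with $\mathcal P(\omega)$.  For
  $M\in[\omega]^\omega$, let
  \[K_M=\{x:x\cap(a,b]\neq\{b\}\text{ whenever $a<b$ are consecutive
    elements of }M\}\;.\]
  This set is closed and nowhere dense.  Let $f\colon\NWD\to D_\lambda$
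  be any map, and write $f(M)$ for $f(K_M)$.  We will find sets $M_j$
  such that the $f(M_j)$ are bounded and $\bigcup_jK_{M_j}$ is somewhere
  dense.

  Say that $M$ has \emph{$j$-type} $(m,u)$ if the part of $f(M)$ in the
  columns $k\leq m$ is the finite set $u$, and the rest of $f(M)$ is
  $2^{-j}$-small.  For each $j$ there are countably many types, and each
  $M$ has a $j$-type with any sufficiently large $m$.  By
  Lemma~\ref{lem:large}, there is a nonempty node $t_0$ and a
  $t_0$-large set $\cX_{t_0}$ whose members have a common $1$-type
  $(m,u)$.  Deleting $u$ from all values of $f$ does not affect
  boundedness, so we may assume that this type is $(1,\emptyset)$.

  Now apply parts (a) and (b) of the lemma repeatedly.  We obtain a
  leafless $\cU$-tree $T$ above $t_0$, and antichains
  $\cB_1=\{t_0\},\cB_2,\ldots$, each meeting every branch of $T$.  Every
  node of $\cB_{j+1}$ properly extends one of $\cB_j$.  To each
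  $s\in\cB_j$ is attached an $s$-large set $\cX_s$, whose members begin
  with $s$ and have a common $j$-type $(m_s,u_s)$ with $m_s\geq j$.
  Moreover $\cX_{s'}\subset\cX_s$ when $s\sqsubseteq s'$.

  \begin{claim}
    \label{claim:binary}
    There are a tree $S\subset T$ with root $t_0$, in which every node
    has exactly two successors, and a set $Y\in D_\lambda$ such that
    $u_s\subset Y$ for all $s\in S\cap\bigcup_j\cB_j$.
  \end{claim}

  Let us first finish the proof using the claim.  Let $w_1,w_2,\ldots$
  list the finite subsets of $(\max t_0,\infty)$, each infinitely often.
  Given $j$, and a node $t\in S$, at most one successor $t\cat n$
  satisfies $w_j\cap(\max t,n]=\{n\}$.  Starting from $t_0$ and always
  avoiding that successor, we reach some $s_j\in S\cap\cB_j$.  Pick
  $M_j\in\cX_{s_j}$.  If $\max s_j\geq\max w_j$, then
  $w_j\in K_{M_j}$.  Since $|s_j|\geq j$, it follows that
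  $\bigcup_jK_{M_j}$ is dense in the open set
  $\{x:x\cap[0,\max t_0]=\emptyset\}$.  On the other hand
  $f(M_j)\smallsetminus Y$ is $2^{-j}$-small, so the sets $f(M_j)$ are
  bounded by \eqref{eq:sum}.

  It remains to prove Claim~\ref{claim:binary}.  The difficulty is that
  the nodes of $S$ may add to a given column at many different times.
  We will make them wait for one another, so that they add to it in
  batches which can be tagged by decreasing ordinals.

  \boxhead{Labels} We attach a set $y_t$ to each $t\in T$, one column at
  a time.  If $t\sqsupseteq s\in\cB_k$, let $y_t(k)=u_s(k)$.  The
  remaining nodes form a well-founded tree, and on it we define $y_t(k)$
  recursively as the pointwise limit of $y_{t\cat n}(k)$ along $\cU$.
  Then $y_t=\lim_\cU y_{t\cat n}$ for every $t\in T$.  Moreover:
  \begin{itemize}
  \item[($\star$)] if $t\sqsupseteq s\in\cB_j$, then $y_t(k)=u_s(k)$ for
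    $k\leq m_s$, and $L_k(y_t(k))\leq2^{-j}k$ for $k>m_s$.
  \end{itemize}
  Indeed, if $t$ extends a node of $\cB_{\max(j,k)}$, then $y_t(k)$ is
  the $k$th column of $f(M)$ for some $M\in\cX_s$.  The other cases
  follow by induction, since both conditions pass to pointwise limits.

  Taking $j=1$, we see that $y_t(k)$ has level at most $k/2$, and so is
  finite.  Hence, for any $h$, for almost all $n$ the set
  $y_{t\cat n}(k)$ end-extends $y_t(k)$ and has all its new elements
  above $h$.  Say that $k$ is \emph{active} at $t$ if this extension is
  proper for almost all $n$.  Let $a(t)$ be the least active column, or
  $\infty$ if there is none.

  \boxhead{Rounds} We maintain a finite antichain $F\subset T$, initially
  $\{t_0\}$, and $S$ will consist of the nodes which ever belong to $F$.
  The construction has stages $j=2,3,\ldots$.  Stage $j$ begins with
  $F\subset\cB_{j-1}$.  During it, the nodes of $F\smallsetminus\cB_j$
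  are called \emph{running}.  As long as there are any, we perform a
  \emph{round}: let $a$ be the largest value of $a(t)$ for a running
  node, and replace each running $t$ with $a(t)=a$ by two of its
  successors, to be specified below.  By K\"onig's lemma the stage ends
  after finitely many rounds, with $F\subset\cB_j$.

  Column $k$ becomes \emph{watched} at the start of the first round in
  which $2|F|>k$, and stays watched afterwards.  At that moment
  $|F|\leq k$, since a round at most doubles $F$.  Every column is
  eventually watched, and in any round the watched columns form a finite
  initial segment.  When $k$ becomes watched, let $i_k\geq1$ be least
  such that $y_t(k)\in\cA_{k,i_k}$ for all $t\in T$ extending a node of
  the current $F$.  Then $i_k\leq k/2$.  Let $\rho_k$ rank
  $\cA_{k,i_k}$ below $\beta_{k,i_k}$.

  At the start of a round, for each watched column $l$ put
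  \[P_l=\max\{\rho_l(y_t(l))+1:t\text{ is running and }a(t)\geq l\}\;,\]
  where the maximum of the empty set is $0$.  If $k$ is watched and the
  current stage is $j\leq k$, put
  \[\pi_k=(k-j,P_2,\ldots,P_k)\;.\]
  Such a round is \emph{$k$-critical} if also $a\leq k$.  In a
  $k$-critical round which creates $r$ new nodes, we reserve for them,
  in column $k$, the tags
  \[(\pi_k,r-1),\;\ldots,\;(\pi_k,0)\;.\]
  These are $(k+1)$-tuples of ordinals below $\beta_{k,i_k}$.  Using the
  lexicographic order, we regard them as ordinals below
  $\beta_{k,i_k}^{\,k+1}$.

  Only now do we choose the successors $t'$ of each replaced node $t$.
  For every watched $k$ we require:
  \begin{enumerate}
  \item[(i)] $y_{t'}(k)$ end-extends $y_t(k)$, properly iff $k$ is
    active at $t$;
  \item[(ii)] $y_{t'}(k)\smallsetminus y_t(k)$ lies above $\nu(\xi)$ for
    every tag $\xi$ reserved in column $k$ in this or an earlier round.
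  \end{enumerate}
  Almost all successors meet these finitely many requirements.

  \boxhead{The tags decrease} We check that, for as long as it is
  defined, $\pi_k$ never increases, and that it strictly decreases after
  each $k$-critical round.  This is clear when a new stage begins, so
  consider a round which does not end its stage.

  Let $l\leq\min(a,k)$.  A running node counted in $P_l$ after the round
  was either counted before, or is a successor of a replaced node $t$.
  In the second case $a(t)=a\geq l$, so $t$ was counted, and by (i) the
  rank in column $l$ has not gone up.  Thus $P_l$ does not increase.

  If $a\leq k$, consider $l=a$.  The running nodes which were not
  replaced have $a(t)<a$, so only new nodes can be counted in $P_a$
  after the round.  By (i), each of these has smaller rank in column $a$
  than its predecessor.  Thus $P_a$ strictly decreases, and so does
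  $\pi_k$.

  \boxhead{The bound} Let $Y(k)$ be the union of the sets $y_t(k)$, for
  all nodes $t$ which are in $F$ when $k$ becomes watched or later.  A
  round in which $k$ is watched but which is not $k$-critical adds
  nothing to this union.  For either $a>k$, so that $k$ is inactive at
  the replaced nodes, or else $j>k$, so that these nodes extend nodes of
  $\cB_k$.

  Hence $Y(k)$ is the union of at most $k$ initial sets $y_t(k)$ and of
  the differences $y_{t'}(k)\smallsetminus y_t(k)$ from the finitely many
  $k$-critical rounds.  All of these pieces are in $\cA_{k,i_k}$.  Take
  the initial sets as the free pieces, and give the differences their
  reserved tags.  The tags strictly decrease, so by (ii) we have
  \[Y(k)\in\cA_{k,i_k+1}\;.\]

  Fix $j$.  All but finitely many columns $k$ become watched after stage
  $j$ and exceed $m_s$ for every $s$ in the finite set $S\cap\cB_j$.  For
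  these columns ($\star$) gives $i_k\leq\max(1,2^{-j}k)$.  Therefore
  $(i_k+1)/k\to0$, and $Y\in D_\lambda$.

  Finally, let $s\in S\cap\cB_j$ and $k\leq m_s$.  Some
  $t\sqsupseteq s$ is in $F$ after $k$ has become watched, and by
  ($\star$) we have $u_s(k)=y_t(k)\subset Y(k)$.  This proves
  Claim~\ref{claim:binary}, and with it the theorem.
\end{proof}

Together with Theorem~\ref{thm:pos} and Proposition~\ref{prop:height},
this answers Question~\ref{q:main}.

\begin{cor}
  For every $\lambda=\omega^{\omega^\alpha}$ with
  $1\leq\alpha<\omega_1$, the analytic P-ideals $D_\lambda$ and
  $\Z\times D_\lambda$ both have height $\lambda$, and
  \[\NWD\not\leq_TD_\lambda\qquad\text{while}\qquad
    \NWD\leq_{BT}\Z\times D_\lambda\;.\]
\end{cor}

Notice that $\NWD$ is thus below a product of two analytic P-ideals
without being below either factor.  Notice also that $D_\lambda$ is not
above $\Z$, by Corollary~\ref{cor:char}.  For ideals of this kind we do
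not have a general criterion.

\begin{question}
  Is there a natural condition on $\varphi$ which is equivalent to
  $\NWD\leq_T\Exh(\varphi)$, without the assumption that
  $\Z\leq_T\Exh(\varphi)$?
\end{question}

\section{An ideal which is below no P-ideal}

Recall that a \emph{$\sigma$-ideal of compact sets} is a family of
compact sets which is closed under compact subsets, and under those
countable unions which are compact.  Solecki \cite{gdelta} showed that a
broad class of $G_\delta$ $\sigma$-ideals lie below $\NWD$, and hence
below $\ell_1$.  Moore and Solecki \cite{ms} found one strictly above
$\NWD$.  This leaves the question of whether $\ell_1$ is above all of
them; see \cite{lv,survey}.

It is not.  As in Section~4 of \cite{cms}, we let two sequences take
turns obeying the given map.  While one obeys, the other is free, and we
use it to record how long this takes.  Recording of this kind by a pair
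of generic reals is familiar in forcing; see \cite{fh}.

\begin{thm}
  There is a $G_\delta$ $\sigma$-ideal $\mathcal I$ of compact subsets
  of $2^\omega$ such that $\mathcal I\not\leq_TJ$ for every analytic
  P-ideal $J$.
\end{thm}

\begin{proof}
  We work in $\omega^\omega$, regarded as a $G_\delta$ subset of
  $2^\omega$.  Its compact subsets form a $G_\delta$ set in the
  hyperspace of $2^\omega$.  A \emph{fork} over $t\in\omega^{<\omega}$ is
  a pair $(t',t'')$ of distinct extensions of $t$ such that, for some
  $p$ and $p'$,
  \[|t|<p<p'=|t'|=|t''|\;,\qquad t'(|t|)=p\;,\qquad t''(p)=p'\;.\]
  A \emph{system} is a family $(t_s)_{s\in2^{<\omega}}$ in which
  $(t_{s0},t_{s1})$ is always a fork over $t_s$.  Its \emph{root} is
  $t_\emptyset$, and its \emph{body} is the Cantor set
  $\{\bigcup_nt_{x\res n}:x\in2^\omega\}$.  Let $\mathcal I$ consist of
  the compact subsets of $\omega^\omega$ which contain no body.

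  Every nonempty relatively open subset of a body contains another body.
  So $\mathcal I$ is a $\sigma$-ideal by the Baire category theorem, and
  it contains $\{z\}$ for every $z\in\omega^\omega$.

  To see that $\mathcal I$ is $G_\delta$, it suffices to show that for
  each $t$, containing a body with root $t$ is a closed condition on
  compact subsets of $\omega^\omega$.  Suppose that $K_n\to K$ and that
  each $K_n$ contains such a body.  The set $K\cup\bigcup_nK_n$ is
  compact, so its tree of initial segments is finitely branching.  That
  tree contains only finitely many forks over any given sequence: $p$ is
  bounded, and therefore so is $p'$.  Hence a subsequence of the systems
  converges, node by node, to a system with root $t$.  Each of its
  cylinders $[t_s]$ meets infinitely many $K_n$, and so meets $K$.  Thus
  its body is contained in $K$.

  Now let $J=\Exh(\varphi)$, let $f\colon\mathcal I\to J$ be any map, and
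  write $f(z)$ for $f(\{z\})$.  Call $X\subset\omega^\omega$
  \emph{thick} in $t$ if it is nonmeager in every cylinder inside $[t]$.
  The pseudometric $\varphi(A\mathbin{\triangle}B)$ on $J$ is separable.
  Consequently, if $X$ is thick in $t$ and $\eta>0$, then some
  $X'\subset X$ is thick in an extension of $t$ and has $f[X']$ of
  diameter at most $\eta$.

  We construct a system $(t_s)$ and sets $X_s\subset[t_s]$, decreasing
  along branches, such that $X_s$ is thick in $t_s$ and $f[X_s]$ has
  diameter at most $4^{-|s|}$.  The preceding observation provides
  $t_\emptyset$ and $X_\emptyset$.  Given $t=t_s$, first find a suitable
  subset $X_{s1}$ of $X_s$ which is thick in some $v\supset t\cat0$, and
  let $p=|v|$.  Then find a suitable subset $X_{s0}$ which is thick in
  some $u\supset t\cat p$, and choose $p'>\max(p,|u|)$.  Let $t_{s0}$ and
  $t_{s1}$ be extensions of $u$ and $v\cat p'$, respectively, to length
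  $p'$.  They form a fork over $t$.  Finally, intersect each $X_{si}$
  with $[t_{si}]$, which preserves thickness.

  Pick $z_s\in X_s$.  Then $f(z_{si})\smallsetminus f(z_s)$ is
  $4^{-|s|}$-small, and $\sum_n2^{n+1}4^{-n}<\infty$.  By \eqref{eq:sum},
  the sets $f(z_s)$ are bounded in $J$.  But the closure of
  $\{z_s:s\in2^{<\omega}\}$ contains the body of the system, so the
  singletons $\{z_s\}$ are unbounded in $\mathcal I$.
\end{proof}

\end{document}
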